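\documentclass{amsart}
\usepackage[top=1in,left=1in,right=1in,bottom=1in]{geometry}
\usepackage{amssymb,ytableau,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\fkG}{\mathfrak{G}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\SetSSYT}{\mathrm{SetSSYT}}
\newcommand{\cev}{\overleftarrow}

\title[Vexillary double Edelman--Greene coefficients by sorting]{Vexillary double Edelman--Greene coefficients by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

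\begin{abstract}
Gregory, Hamaker and Yu showed that the double $\beta$--Edelman--Greene coefficients of a vexillary permutation are sums of $\beta$--Graham positive monomials indexed by tableaux, with strong restrictions on the factors that occur.
We give a short proof of their theorem.
The flag of the permutation is recorded as a word, and the Yang--Baxter equation shows that the coefficients can be computed by sorting the two halves of this word.
The result is one explicit tableau formula, valid for flags of any sign, from which positivity and all of the restrictions can be read off.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Gregory, Hamaker and Yu~\cite{GHY}.
That theorem concerns the double $\beta$--Edelman--Greene coefficients, which arise in the back stable Schubert calculus of Lam, Lee and Shimozono.
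Their Graham positivity was proved for $\beta=0$ in~\cite{LLS}, conjectured in $K$--theory in~\cite{LLSK}, and established there by Anderson~\cite{And}.
Both proofs are geometric.
We know of two combinatorial proofs.
The one in~\cite{GHY} treats vexillary permutations for all $\beta$.
A later one by Chou and Yu~\cite{CY} treats all permutations for $\beta=0$, by way of bumpless pipe dreams and chains in Bruhat order.

Take variables $\bfx=(x_i)_{i\in\ZZ}$ and $\bfy=(y_i)_{i\in\ZZ}$, and let $w$ be a permutation of $\ZZ$ that moves finitely many integers.
Its backstable double $\beta$--Grothendieck polynomial $\cev{\fkG}_w$ has a unique expansion
\begin{equation}
\label{eq:expansion}
\cev{\fkG}_w=\sum_\mu a^w_\mu(\beta;\bfx;\bfy)\,G_\mu
\end{equation}
in the double stable $\beta$--Grothendieck functions $G_\mu$, where each $a^w_\mu$ is a rational function of finitely many variables.
The \emph{double $\beta$--Edelman--Greene coefficients} are $j^w_\mu=a^w_\mu(\beta;\bfy;\bfy)$.

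Put $a\ominus b=(a-b)/(1+\beta b)$ and order $\ZZ$ by $1\prec2\prec\cdots\prec-1\prec0$.
A product of factors $\beta(y_i\ominus y_j)$ with $i\prec j$ is a \emph{$\beta$--Graham positive monomial}.
Following~\cite{GHY}, such a factor has
\[
\text{Type 1 if } 0<i<j,\qquad \text{Type 2 if } i<j\le0,\qquad \text{Type 3 if } j\le0<i.
\]

\begin{thm}[{\cite[Thm~1.1]{GHY}}]
\label{t:main}
Let $w$ be vexillary.
For every partition $\mu$, the quantity $\beta^{\ell(w)-|\mu|}j^w_\mu$ is a sum, over a set of tableaux, of $\beta$--Graham positive monomials.
In each monomial, a given factor of Type 1 or 2 occurs at most once and a given factor of Type 3 occurs at most twice.
Moreover, one of Types 1 and 2, depending only on $w$, is absent from all of these monomials.
\end{thm}

Like the original proof, ours starts from the flagged tableau formula of Knutson, Miller and Yong~\cite{KMY}.
We draw the flag as a lattice path and read off a word from its steps.
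Exchanging two adjacent steps changes the tableau generating function by a simple operator, and the coefficients $a^w_\mu$ are obtained by moving the path to a horizontal one.
After setting $\bfx=\bfy$, exchanges at the middle of the word do nothing, so the two halves of the word are rearranged separately.
By the Yang--Baxter equation, it does not matter how we rearrange them.
We therefore \emph{sort} each half.
Every exchange then contributes a factor $y_i\ominus y_j$ with $i\prec j$, and each such factor arises at most once per half.
This gives the explicit formula in Theorem~\ref{t:formula}.

The proof in~\cite{GHY} splits tableaux by the signs of their entries, treats non-negative flags with a Bender--Knuth argument and a sequence of interpolating flags, transfers the result to non-positive flags with an involution from~\cite{LLSK}, and recombines the pieces using vanishing lemmas.
None of these steps is needed here, and no result of~\cite{GHY} is used.
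Beyond the formula of~\cite{KMY}, we need only the Coxeter presentation of the symmetric group and, for uniqueness in~\eqref{eq:expansion}, the linear independence of Schur functions.

The tools themselves are classical.
Operators that change a partition along one diagonal appear in work of Fomin and Greene~\cite{FG} and Buch~\cite{Buch}.
The solution of the Yang--Baxter equation that we use is due to Fomin and Kirillov~\cite{FK}.
Using this equation to pass between words for a permutation is the mechanism behind~\cite{LLT} and Billey's localization formula~\cite{Bil}.
Lemma~\ref{l:flip} is a tableau version of the vertex decomposition in~\cite{KMY}, and a related lattice model for vexillary permutations is given in~\cite{BS}.
The separate treatment of the two sides of the main diagonal is already present in~\cite{GHY,CY}.
What we add is the reduction of the whole problem to sorting.

\medskip

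\noindent\textbf{Organization:} Section~\ref{s:background} fixes conventions.
Section~\ref{s:main} computes $j^w_\mu$ by rearranging a word, and Section~\ref{s:proof} deduces the tableau formula and Theorem~\ref{t:main}.
Section~\ref{s:remarks} contains some complements, including the criterion from~\cite{GHY} for which type is absent.

\section{Preliminaries}
\label{s:background}

Let $R$ be the $\QQ(\beta)$--algebra generated by $x_i$, $y_i$, $(1+\beta x_i)^{-1}$ and $(1+\beta y_i)^{-1}$ for $i\in\ZZ$.
We regard $R$ as a subring of the formal power series in $\bfx$ and $\bfy$.
The substitution $x_i\mapsto y_i$ for all $i$ is an endomorphism of $R$, denoted $\bfx\mapsto\bfy$.
Put $a\oplus b=a+b+\beta ab$.
Since $1+\beta(a\ominus b)=(1+\beta a)/(1+\beta b)$, we have
\begin{equation}
\label{eq:cocycle}
(c\ominus b)\oplus(b\ominus a)=c\ominus a .
\end{equation}

\subsection{Tableaux}
Young diagrams are drawn in matrix coordinates, and the cell $(r,c)$ has \emph{content} $c-r$.
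A \emph{corner} of a partition $\nu$ is a cell of $\nu$ with no cell of $\nu$ to its right or below it.
Distinct corners have distinct contents.

Let $\SetSSYT(\nu)$ be the set of fillings $T$ of $\nu$ by non-empty finite subsets of $\ZZ$ such that $\max T(b)\le\min T(b')$ when $b'$ is directly right of $b$, and $\max T(b)<\min T(b')$ when $b'$ is directly below $b$.
The \emph{weight} of $T$ is
\[
\wt(T)=\beta^{-|\nu|}\prod_{(r,c)\in\nu}\ \prod_{i\in T(r,c)}\beta(x_i\ominus y_{i+c-r}).
\]
A given monomial occurs in $\wt(T)$ for only finitely many $T\in\SetSSYT(\nu)$, so any sum of these weights is a formal power series.
The function $G_\nu$ is the sum of $\wt(T)$ over those $T\in\SetSSYT(\nu)$ with all entries at most $0$.
The $G_\nu$ are linearly independent over $R$ (see Appendix~\ref{a:functions}), so there is at most one finite expansion~\eqref{eq:expansion} with coefficients in $R$.
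Its existence for vexillary $w$ will come out of our argument.

\subsection{Permutations and functions}
Let $s_i=(i,i+1)$, and let $\ell(w)$ be the number of inversions of $w$.
The double $\beta$--Grothendieck polynomials $\fkG_w$ for $w\in S_N$ are determined by
\[
\fkG_{N\cdots21}=\prod_{\substack{i,j\ge1\\ i+j\le N}}(x_i\ominus y_j),
\qquad
\fkG_{ws_i}=\partial_i\big((1+\beta x_{i+1})\fkG_w\big)\quad\text{if } w(i)>w(i+1),
\]
where $\partial_i$ is the divided difference in $x_i$ and $x_{i+1}$.\footnote{The factor $1+\beta x_{i+1}$ is printed as $1+\beta x_i$ in~\cite{GHY}. The version here is the one that gives $\fkG_{\mathrm{id}}=1$ and the tableau formula used there.}
Let $\iota$ be the shift of permutations with $\iota(s_i)=s_{i+1}$, and let $\gamma$ raise the index of every variable by one.
Then $\cev{\fkG}_w=\lim_{N\to\infty}\gamma^{-N}\fkG_{\iota^N(w)}$.
A permutation is \emph{vexillary} if it avoids the pattern $2143$.

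\begin{thm}[{\cite[Thm~5.8]{KMY}; see also~\cite[\S4]{MS}}]
\label{t:KMY}
Let $w\in S_N$ be vexillary.
There are a partition $\lambda=(\lambda_1,\dots,\lambda_L)$ of $\ell(w)$ and points $(p_1,q_1),\dots,(p_L,q_L)$ with
\begin{equation}
\label{eq:chain}
p_1\le\cdots\le p_L,\qquad q_1\ge\cdots\ge q_L,\qquad q_r-p_r=\lambda_r-r,
\end{equation}
such that $\fkG_w$ is the sum of $\wt(T)$ over the $T\in\SetSSYT(\lambda)$ whose entries in each row $r$ lie in $\{1,\dots,p_r\}$.
\end{thm}

Explicitly, $\lambda$ lists the row sizes of the Rothe diagram $\{(i,j):j<w(i),\ i<w^{-1}(j)\}$ in decreasing order, and $(p_r,q_r)$ is the last cell of content $\lambda_r-r$ in the smallest Young diagram containing the Rothe diagram.
Applying $\iota$ preserves $\lambda$ and adds $(1,1)$ to each point.
Passing to the limit, every vexillary permutation $w$ of $\ZZ$ has a partition $\lambda$ of $\ell(w)$ and points of $\ZZ^2$ satisfying~\eqref{eq:chain} such that
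\begin{equation}
\label{eq:flagged}
\cev{\fkG}_w=\sum_T\wt(T),
\end{equation}
summed over the $T\in\SetSSYT(\lambda)$ whose entries in each row $r$ are at most $p_r$.

From now on, fix $w$ with these data.
Also fix $n\ge1$ such that all $p_r$, all $q_r$ and all contents of cells of $\lambda$ lie in $[-n,n]$.

\section{Main Result}
\label{s:main}

\subsection{Swaps}
Let $V$ be the free $R$--module with a basis element $[\nu]$ for each partition $\nu\subseteq\lambda$.
For $d\in\ZZ$ and $a\in R$, define operators on $V$ by
\[
u_d[\nu]=
\begin{cases}
\beta[\nu]+[\nu-b]&\text{if $\nu$ has a corner $b$ of content $d$,}\\
0&\text{otherwise,}
\end{cases}
\qquad\quad h_d(a)=1+a\,u_d .
\]
Note that $u_d=0$ for $|d|>n$.

We consider words $\bfz=z_{1-2n}\cdots z_0\mid z_1\cdots z_{2n}$ whose letters are variables $x_i$ or $y_i$, with repetition allowed.
The bar separates the \emph{left half} from the \emph{right half}.
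For $|d|<2n$, let $s_d\bfz$ be the word with the letters in positions $d$ and $d+1$ exchanged.
The \emph{swap} $\sigma_d$ acts on pairs consisting of a word and a vector $v\in V$ by
\[
\sigma_d(\bfz,v)=\big(s_d\bfz,\ h_d(z_{d+1}\ominus z_d)\,v\big).
\]

\begin{lem}
\label{l:YB}
The swaps satisfy the Coxeter relations of the $s_d$.
Hence the effect of a sequence of swaps depends only on the permutation of positions that it induces.
\end{lem}

\begin{proof}
We first check that
\begin{equation}
\label{eq:hecke}
u_d^2=\beta u_d,\qquad u_du_e=u_eu_d\quad(|d-e|\ge2),\qquad u_du_{d\pm1}u_d=0 .
\end{equation}
Encode $\nu$ by the binary sequence with ones in the positions $\nu_r-r+1$ for $r\ge1$.
Then $u_d$ acts on positions $d,d+1$ by $01\mapsto\beta\cdot01+10$, and it kills $00$, $10$ and $11$.
This gives the first two relations.
For the third, $u_{d\pm1}$ kills the term $01$ produced by $u_d$.
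From the term $10$, it can only produce sequences that retain the $1$ in position $d$ or the $0$ in position $d+1$, and $u_d$ kills these.

By~\eqref{eq:hecke}, $h_d(a)h_d(b)=h_d(a\oplus b)$, so $\sigma_d^2=1$ by~\eqref{eq:cocycle}.
Also, $\sigma_d$ and $\sigma_e$ commute for $|d-e|\ge2$.
For the braid relation, let $a,b,c$ be the letters in positions $d,d+1,d+2$.
Put $A=b\ominus a$, $B=c\ominus b$ and $C=c\ominus a=A\oplus B$.
Then $\sigma_d\sigma_{d+1}\sigma_d$ and $\sigma_{d+1}\sigma_d\sigma_{d+1}$ act on the vector by $h_d(B)h_{d+1}(C)h_d(A)$ and $h_{d+1}(A)h_d(C)h_{d+1}(B)$.
By~\eqref{eq:hecke}, both products equal
\[
1+C(u_d+u_{d+1})+BC\,u_du_{d+1}+AC\,u_{d+1}u_d .\qedhere
\]
\end{proof}

\subsection{Flags as paths}
A \emph{path} $P$ runs from $(n,-n)$ to $(-n,n)$, in matrix coordinates, using
\[
\text{north steps } (p,q)\to(p-1,q) \text{ labeled } x_p
\qquad\text{and}\qquad
\text{east steps } (p,q-1)\to(p,q) \text{ labeled } y_q .
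\]
It has one point $(f_P(d),f_P(d)+d)$ of each content $d\in[-2n,2n]$, and the function $f_P$ is weakly decreasing.
\emph{Step $d$} is the step ending at content $d$, and $\bfz(P)$ is the word with the label of step $d$ in position $d$.
If $k=f_P(0)$, so that $P$ passes through $(k,k)$, then
\begin{equation}
\label{eq:shuffle}
\begin{aligned}
&\text{the left half of $\bfz(P)$ is a shuffle of } x_n,\dots,x_{k+1}\text{ and } y_{1-n},\dots,y_k,\\
&\text{the right half of $\bfz(P)$ is a shuffle of } x_k,\dots,x_{1-n}\text{ and } y_{k+1},\dots,y_n .
\end{aligned}
\end{equation}

A \emph{$P$--tableau} of shape $\nu\subseteq\lambda$ is an element of $\SetSSYT(\nu)$ whose entries in cells of content $d$ are at most $f_P(d)$, for every $d$.
Let $G^P$ be the $R$--linear map on $V$ that sends $[\nu]$ to the sum of the weights of the $P$--tableaux of shape $\nu$.

Two paths matter to us.
Let $P_0$ be the path through $(0,-n)$ and $(0,n)$.
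Then $f_{P_0}(d)=0$ for $|d|\le n$, so $G^{P_0}[\nu]=G_\nu$.
Next, fix a path $P_w$ through all the points $(p_r,q_r)$, which exists by~\eqref{eq:chain}.
Since $f_{P_w}(\lambda_r-r)=p_r$ and $f_{P_w}$ is weakly decreasing, the $P_w$--tableaux of shape $\lambda$ are exactly the tableaux in~\eqref{eq:flagged}.
Thus $G^{P_w}[\lambda]=\cev{\fkG}_w$.

Suppose steps $d$ and $d+1$ of $P$ have different directions.
The \emph{flip} at $d$ exchanges them, producing a path $P'$ with $\bfz(P')=s_d\bfz(P)$.
The two labels exchanged are $x_p$ and $y_{p+d}$ for some $p$.

\begin{lem}
\label{l:flip}
If $P'$ is the flip of $P$ at $d$ and $\sigma_d(\bfz(P),v)=(\bfz(P'),v')$, then $G^P(v)=G^{P'}(v')$.
\end{lem}

\begin{proof}
As $\sigma_d$ is an involution, we may assume that step $d$ of $P$ goes east, ending at $(p,q)$, and that step $d+1$ goes north.
Then $f_P(d-1)=f_P(d)=p$ and $f_P(d+1)=p-1$, and the only effect of the flip on $f_P$ is that $f_{P'}(d)=p-1$.
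We must show that
\begin{equation}
\label{eq:flip}
G^P[\nu]-G^{P'}[\nu]=(x_p\ominus y_q)\,G^{P'}\big(u_d[\nu]\big).
\end{equation}
The left side is a sum over the $P$--tableaux having the entry $p$ in a cell $b$ of content $d$.
A cell directly right of $b$ would have entries at least $p$ and at most $p-1$.
A cell directly below $b$ would have entries greater than $p$ and at most $p$.
So $b$ is a corner, and both sides of~\eqref{eq:flip} vanish if $\nu$ has no corner of content $d$.

If $\nu$ has such a corner $b$, erase $p$ from $b$, and erase $b$ too if it becomes empty.
This is a bijection onto the $P'$--tableaux of shapes $\nu$ and $\nu-b$.
Indeed, $p$ can always be put back, since in a $P'$--tableau the entries in or directly above $b$ are less than $p$ and those directly left of $b$ are at most $p$.
Putting it back multiplies the weight by $\beta(x_p\ominus y_q)$ for shape $\nu$ and by $x_p\ominus y_q$ for shape $\nu-b$.
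This proves~\eqref{eq:flip}.
\end{proof}

\subsection{Setting $\bfx=\bfy$}
Let $\bfz^w$ and $\bfz^0$ be the images of $\bfz(P_w)$ and $\bfz(P_0)$ under $\bfx\mapsto\bfy$.
By~\eqref{eq:shuffle}, each half of each of these words contains each of $y_{1-n},\dots,y_n$ exactly once.
Explicitly,
\[
\bfz^0=y_n\cdots y_1\ y_{1-n}\cdots y_0\mid y_1\cdots y_n\ y_0\cdots y_{1-n}.
\]

\begin{prop}
\label{p:key}
Any sequence of swaps $\sigma_d$ with $d\ne0$ that takes the word $\bfz^w$ to $\bfz^0$ takes the pair $(\bfz^w,[\lambda])$ to $\big(\bfz^0,\sum_{\mu\subseteq\lambda}j^w_\mu[\mu]\big)$.
Moreover, $j^w_\mu=0$ for $\mu\not\subseteq\lambda$.
\end{prop}

\begin{proof}
Choose a sequence of flips from $P_w$ to $P_0$.
The corresponding swaps take $(\bfz(P_w),[\lambda])$ to some pair $(\bfz(P_0),v)$.
By Lemma~\ref{l:flip}, $\cev{\fkG}_w=G^{P_w}[\lambda]=G^{P_0}(v)$.
This is the expansion~\eqref{eq:expansion}, so $v=\sum_{\mu\subseteq\lambda}a^w_\mu[\mu]$ and all other $a^w_\mu$ vanish.

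Now apply $\bfx\mapsto\bfy$ throughout.
A flip at $0$ exchanges labels $x_p$ and $y_p$, which become equal.
The corresponding swap then changes neither the word nor the vector, and we omit it.
What remains is one sequence of swaps with $d\neq0$ for which the assertion holds.
Since the letters in each half are distinct, only one permutation of positions preserves the halves and takes $\bfz^w$ to $\bfz^0$.
By Lemma~\ref{l:YB}, the assertion holds for every such sequence.
\end{proof}

\section{Proving Theorem~\ref{t:main}}
\label{s:proof}

We apply Proposition~\ref{p:key} to the following sequence of swaps.

\begin{alg}
\label{alg:sort}
Start with the word $\bfz^w$.
\begin{itemize}
\item For $i=1,2,\dots,n$ in turn, slide the letter $y_i$ of the right half leftward to position $i$.
\item For $j=0,-1,\dots,1-n$ in turn, slide the letter $y_j$ of the left half rightward to position $j$.
\end{itemize}
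Number the swaps $m,m-1,\dots,1$ in the order they are performed.
If swap $t$ is $\sigma_{d}$ and is applied to the word $\bfz$, set $d_t=d$ and $\alpha_t=z_{d+1}\ominus z_d$.
\end{alg}

The resulting word agrees with $\bfz^0$ in positions $1-n,\dots,n$.
We can therefore reach $\bfz^0$ by further swaps with $|d|>n$, and these do not change the vector.
So Proposition~\ref{p:key} gives
\begin{equation}
\label{eq:product}
\sum_{\mu\subseteq\lambda}j^w_\mu\,[\mu]=h_{d_1}(\alpha_1)\cdots h_{d_m}(\alpha_m)\,[\lambda].
\end{equation}

\begin{lem}
\label{l:types}
The factors $\beta\alpha_t$ from the right half are distinct and of Type 1 or 3.
Those from the left half are distinct and of Type 2 or 3.
With $k=f_{P_w}(0)$, Type 1 does not occur if $k\le0$, and Type 2 does not occur if $k\ge0$.
\end{lem}

\begin{proof}
When $y_i$ slides in the right half, $y_1,\dots,y_{i-1}$ are already in place.
So each letter $y_j$ that it passes has $j>i$ or $j\le0$.
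It passes $y_j$ once, with $\alpha_t=y_i\ominus y_j$.
When $y_j$ slides in the left half, $y_{j+1},\dots,y_0$ are already in place.
So each letter $y_i$ that it passes has $i<j$ or $i>0$.
It passes $y_i$ once, again with $\alpha_t=y_i\ominus y_j$.
This proves the first two claims.

If $k\le0$, then by~\eqref{eq:shuffle} the right half of $\bfz^w$ contains $y_1,\dots,y_n$ in this order, so none of them passes another.
If $k\ge0$, the same is true of $y_{1-n},\dots,y_0$ in the left half.
\end{proof}

It remains to expand~\eqref{eq:product}.

\begin{defi}
A \emph{sorting tableau} of shape $\nu\subseteq\lambda$ is a filling $U$ of $\nu$ by non-empty subsets of $\{0,1,\dots,m\}$ such that
\begin{itemize}
\item $\max U(b)\le\min U(b')$ whenever $b'$ is directly right of or directly below $b$;
\item an entry $t>0$ occurs only in cells of content $d_t$.
\end{itemize}
The cells containing $0$ form a partition $\inn(U)$.
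Let $\mon(U)$ be the product of $\beta\alpha_t$ over the positive entries $t$ of $U$.
\end{defi}

Adjacent cells have different contents, so positive entries increase strictly along rows and columns.
They therefore increase strictly along diagonals, and \emph{no positive entry occurs twice}.

\begin{thm}
\label{t:formula}
For every partition $\mu$,
\[
\beta^{\ell(w)-|\mu|}\,j^w_\mu=\sum_U\mon(U),
\]
where $U$ ranges over the sorting tableaux of shape $\lambda$ with $\inn(U)=\mu$.
\end{thm}

\begin{proof}
Since $|\lambda|=\ell(w)$, by~\eqref{eq:product} it suffices to show for $0\le t\le m$ and $\nu\subseteq\lambda$ that
\[
h_{d_1}(\alpha_1)\cdots h_{d_t}(\alpha_t)\,[\nu]=\sum_U\beta^{|\inn(U)|-|\nu|}\,\mon(U)\,[\inn(U)],
\]
summed over the sorting tableaux of shape $\nu$ with entries at most $t$.
For $t=0$, both sides are $[\nu]$.
For $t>0$, the entry $t$ can occur only in a corner $b$ of content $d_t$.
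If $\nu$ has no such corner, both sides are the same as for $t-1$.
Otherwise, either $t\notin U(b)$, or $U(b)\supsetneq\{t\}$, or $U(b)=\{t\}$.
Erase $t$, and in the last case erase $b$.
By induction, the three cases give the images under $h_{d_1}(\alpha_1)\cdots h_{d_{t-1}}(\alpha_{t-1})$ of the three terms of
\[
h_{d_t}(\alpha_t)[\nu]=[\nu]+\beta\alpha_t[\nu]+\alpha_t[\nu-b].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Each $\mon(U)$ in Theorem~\ref{t:formula} uses each swap at most once.
By Lemma~\ref{l:types}, it is a $\beta$--Graham positive monomial in which factors of Types 1 and 2 occur at most once and factors of Type 3 occur at most twice.
By the same lemma, one of Types 1 and 2 is absent according to the sign of $k$, which does not depend on $\mu$.
\end{proof}

\begin{ex}
Let $w=321$, so $\lambda=(2,1)$ and the points are $(1,2)$ and $(2,1)$.
Take $n=2$ and let $P_w$ be the solid path below, for which $k=1$.
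The dashed path is $P_0$.
\[
\vcenter{\hbox{\begin{tikzpicture}[scale=.62]
\draw[gray!40] (-2,-2) grid (2,2);
\draw[gray,dotted,thick] (-2,2)--(2,-2);
\draw[thick,dashed] (-2,-2)--(-2,0)--(2,0)--(2,2);
\draw[very thick] (-2,-2)--(1,-2)--(1,-1)--(2,-1)--(2,2);
\fill (1,-2) circle (3.5pt);
\fill (2,-1) circle (3.5pt);
\node[below] at (-1.5,-2) {$\scriptstyle y_{-1}$};
\node[below] at (-.5,-2) {$\scriptstyle y_0$};
\node[below] at (.5,-2) {$\scriptstyle y_1$};
\node[left] at (1,-1.5) {$\scriptstyle x_2$};
\node[above] at (1.5,-1) {$\scriptstyle y_2$};
\node[right] at (2,-.5) {$\scriptstyle x_1$};
\node[right] at (2,.5) {$\scriptstyle x_0$};
\node[right] at (2,1.5) {$\scriptstyle x_{-1}$};
\end{tikzpicture}}}
\qquad
\begin{array}{c|ccccc}
t&5&4&3&2&1\\ \hline
d_t&1&-2&-1&-3&-2\\
\alpha_t&y_1\ominus y_2&y_1\ominus y_0&y_2\ominus y_0&y_1\ominus y_{-1}&y_2\ominus y_{-1}
\end{array}
\]
Here $\bfz^w=y_{-1}y_0y_1y_2\mid y_2y_1y_0y_{-1}$, and the table lists the swaps of Algorithm~\ref{alg:sort}.
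For $\mu=(2)$, the sorting tableaux are
\[
\vcenter{\hbox{\begin{ytableau}
\scriptstyle 0&\scriptstyle 0\\
\scriptstyle 3
\end{ytableau}}}
\quad\text{and}\quad
\vcenter{\hbox{\begin{ytableau}
\scriptstyle 0&\scriptstyle 0,5\\
\scriptstyle 3
\end{ytableau}}}\ ,
\qquad\text{so}\qquad
\beta j^w_{(2)}=\beta(y_2\ominus y_0)+\beta^2(y_2\ominus y_0)(y_1\ominus y_2).
\]
For comparison, flipping $P_w$ to $P_0$ gives
$a^w_{(2)}=\big((x_1\ominus y_0)\oplus(x_2\ominus y_1)\big)\big(1+\beta(x_1\ominus y_2)\big)$.
By~\eqref{eq:cocycle}, this specializes to the same value, but it involves the non-positive term $y_2\ominus y_1$.
\end{ex}

\section{Final Remarks}
\label{s:remarks}

\subsection{Which type is absent}
A slightly sharper statement in~\cite[Thm~4.7]{GHY} identifies the absent type from one entry of the flag.
Our formula has this property too.
Suppose $\lambda\neq\varnothing$, let $(s,s)$ be its last diagonal cell, and let $r$ be the last row with $\lambda_r=\lambda_s$.
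The flags in~\cite{GHY} are constant on rows of equal length, and the entry used there is $p_r$.

\begin{prop}
No monomial in Theorem~\ref{t:formula} has a factor of Type 1 if $p_r\le0$, or of Type 2 if $p_r\ge0$.
\end{prop}

\begin{proof}
Let $e=\lambda_r-r$.
By the choice of $r$, no corner of $\lambda$ has content strictly between $0$ and $e$.
Suppose $p_r\le0$.
If $e\le0$, then $k\le p_r\le0$ and Lemma~\ref{l:types} applies.
If $e>0$, the first $e$ letters in the right half of $\bfz^w$ are the $y_i$ with $p_r<i\le q_r$, and the remaining letters with positive index follow in increasing order.
So all factors of Type 1 come from the slides of $y_1,\dots,y_{q_r}$.
These are the first slides in their half, and their swaps have $0<d_t<e$.

Suppose some of these swaps occur in a sorting tableau of shape $\lambda$, and let $t$ be the largest one that does.
A cell directly right of or below $t$ would contain a larger entry, which must be an earlier swap in the same half.
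This contradicts maximality, so $t$ lies in a corner of $\lambda$.
That is impossible, as $0<d_t<e$.

The case $p_r\ge0$ is the mirror image.
If $e\ge0$, then $k\ge0$.
If $e<0$, all factors of Type 2 come from the slides of $y_0,\dots,y_{q_r+1}$, whose swaps have $e<d_t<0$ and are excluded in the same way.
\end{proof}

\subsection{Semistandard form}
In a sorting tableau, erase the zeros and replace each remaining entry $t$ by the index of the letter that slides during swap $t$.
Given $\mu$, no information is lost, since one slide uses each $\sigma_d$ at most once.
Above the diagonal, the new entries are positive, weakly decreasing along rows and strictly decreasing down columns.
Below it, they are non-positive, strictly increasing along rows and weakly increasing down columns.
Theorem~\ref{t:formula} can thus be read as a sum over pairs of set-valued tableaux, one column-strict and one row-strict.

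\subsection{Other permutations}
The vexillary hypothesis is used only to obtain the identity $\cev{\fkG}_w=G^{P_w}[\lambda]$, and our argument makes no claim about other permutations.
It would be interesting to know whether sorting in a larger module can extend the formula of Chou and Yu~\cite{CY} to $K$--theory.

\appendix

\section{Uniqueness of the expansion}
\label{a:functions}

The linear independence of the $G_\mu$ over $R$ is implicit in the definition of $j^w_\mu$.
For completeness, here is a proof.
Suppose $\sum_\mu c_\mu G_\mu=0$ is a finite non-trivial relation with $c_\mu\in R$.
Its part of lowest total degree in $\bfx$ and $\bfy$ is a relation $\sum_\mu c'_\mu\,G_\mu|_{\beta=0}=0$, where the $c'_\mu$ are polynomials over $\QQ(\beta)$, not all zero.
Choose $N\geq 0$ so that no $c'_\mu$ involves the variables $x_i$ with $i\le-N$.
In these variables, $G_\mu|_{\beta=0}$ has degree $|\mu|$, and its top-degree part is the Schur function of shape $\mu$.
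Taking the top-degree part of the relation therefore gives a non-trivial linear relation among Schur functions, a contradiction.

\end{document}
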